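\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ab}{\mathbf A}
\newcommand{\eb}{\mathbf e}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\ii}{\mathsf i}
\newcommand{\dd}{\,\mathsf d}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\lm}{\lambda_1^{\beta,b}}

\begin{document}

\title[Magnetic isoperimetric inequality]{On the range of validity of the isoperimetric inequality for the magnetic Robin Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the lowest eigenvalue of the planar Robin Laplacian with boundary parameter $\beta<0$ in a homogeneous magnetic field $b>0$. We prove that the disk is the unique maximizer among all simply connected $C^2$-smooth domains of given perimeter in two regimes: whenever the disk has a radial ground state, and whenever $b\le c_0\beta^2$ with a universal constant $c_0>0$. The first result removes the subordinacy and sign assumptions from a theorem of Kachmar and Lotoreichik. The second allows arbitrarily large magnetic flux. We also show that the disk is not always a maximizer, even if its lowest eigenvalue is negative, and that the order $\beta^2$ is optimal.
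\end{abstract}

\maketitle

\section{Introduction}

For the Robin Laplacian with a negative boundary parameter, the natural constraint in shape optimization is the perimeter. Under this constraint the lowest eigenvalue is largest for the disk, by a theorem of Antunes, Freitas and Krej\v{c}i\v{r}\'ik \cite{AFK}. The higher-dimensional analogue was proved for convex sets in \cite{BFNT}, and very recently for all Lipschitz sets in \cite{B+}.

Much less is known in a homogeneous magnetic field. At fixed area, the disk minimizes the lowest Dirichlet eigenvalue \cite{E}. Fournais and Helffer \cite{FH} asked whether it maximizes the lowest Neumann eigenvalue among simply connected domains. Colbois, L\'ena, Provenzano and Savo \cite{CLPS} confirmed this for fields so weak that the disk has a radial ground state.

The present paper concerns the lowest magnetic Robin eigenvalue $\lm(\Omega)$ and the inequality
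\begin{equation}\label{eq:main}
\lm(\Omega)\le\lm(\cB_R),\qquad |\p\Omega|=2\pi R,
\end{equation}
where $\cB_R$ is the disk of radius $R$. Kachmar and Lotoreichik \cite[Thm.~4.8]{KL} proved it for simply connected $\Omega$ under three assumptions: the disk has a radial ground state, $\lm(\cB_R)<0$, and $\Omega$ is \emph{subordinate} to the disk. The last one is a bound on the moments of inertia of all inner parallel curves about a common point. It holds for convex centrally symmetric domains. Dietze, Kachmar and Lotoreichik \cite{DKL} verified it whenever these curves share their centroid, and so dispensed with convexity. To our knowledge, \eqref{eq:main} has remained open for general domains, and no result uniform in $\Omega$ is available once the ground state of the disk ceases to be radial.

Our results are the following.
\begin{itemize}
\item If the disk has a radial ground state, then \eqref{eq:main} holds for \emph{every} simply connected domain, whatever the sign of the eigenvalue. If in addition $\lm(\cB_R)\le0$, it holds for multiply connected domains too (Theorem~\ref{thm:rad}). This answers the question at the end of \cite[Sec.~4]{KL}.
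\item If $b\le c_0\beta^2$, with a universal $c_0>0$, then \eqref{eq:main} holds for every simply connected domain of any size (Theorem~\ref{thm:large}). The large coupling result in \cite[Sec.~5]{KL} has a threshold depending on the shape of $\Omega$.
\item Without a restriction on $(\beta,b)$, inequality \eqref{eq:main} is \emph{false}. It fails, with $\lm(\cB_R)<0$, for some parameters arbitrarily close to those admitted in \cite{KL}. It also fails along a sequence with $bR^2\to\infty$ and $b\le C\beta^2$ (Theorem~\ref{thm:fail}).
\end{itemize}
We do not determine the exact set of parameters for which \eqref{eq:main} holds, and our constant $c_0$ is not explicit.

Subordinacy is replaced by a choice of gauge. We show that every domain carries a vector potential bounded pointwise by $\frac12(R-\operatorname{dist}(x,\p\Omega))$, which is the size of the standard potential on the disk. For large flux we transplant the non-radial ground state along the normals of a convex set constructed from $\Omega$.

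Section~\ref{sec:op} fixes the notation, and Section~\ref{sec:disk} collects facts about the disk. The three theorems are proved in Sections~\ref{sec:rad}, \ref{sec:large} and~\ref{sec:fail}. Appendix~\ref{app} contains a standard argument on oscillating boundaries.

\section{The magnetic Robin Laplacian}\label{sec:op}

By a \emph{domain} we mean a bounded connected open set $\Omega\subset\R^2$ with $C^2$-smooth boundary. Throughout, $b>0$, $\beta<0$ and $\alpha:=-\beta$. With $\Ab(x)=\frac12(-x_2,x_1)$ we put
\[
\mathfrak q_\Omega^{\beta,b}[u]=\int_\Omega|(\nabla-\ii b\Ab)u|^2\dd x+\int_{\p\Omega}\beta|u|^2\dd s,\qquad
\lm(\Omega)=\min_{u\in H^1(\Omega)\setminus\{0\}}\frac{\mathfrak q_\Omega^{\beta,b}[u]}{\|u\|^2_{L^2(\Omega)}}.
\]
The same notation is used when $\beta$ is a function on $\p\Omega$. The eigenvalue is invariant under rigid motions, and $\lm(s\Omega)=s^{-2}\lambda_1^{s\beta,s^2b}(\Omega)$. Thus the validity of \eqref{eq:main} for all $\Omega$ depends only on $(\beta R,bR^2)$. If $\Ab'=\Ab-\nabla\chi$ with a Lipschitz function $\chi$, then for real-valued $v$
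\begin{equation}\label{eq:gauge}
|(\nabla-\ii b\Ab)(e^{\ii b\chi}v)|^2=|\nabla v|^2+b^2|\Ab'|^2v^2 .
\end{equation}
Once a number $\lambda$ has been fixed, we write $Q[u]=\mathfrak q_\Omega^{\beta,b}[u]-\lambda\|u\|^2_{L^2(\Omega)}$.

Let $\eb_\theta=(\cos\theta,\sin\theta)$ and $\eb_\theta^\perp=(-\sin\theta,\cos\theta)$. The support function of $\Omega$ is $h_\Omega(\theta)=\sup_{x\in\Omega}x\cdot\eb_\theta$. By Cauchy's formula, $\int_0^{2\pi}h_\Omega$ is the perimeter of the convex hull of $\Omega$, which is at most $|\p\Omega|$.

\section{The case of the disk}\label{sec:disk}

The test function $e^{-b|x|^2/4}$ shows that $\lm(\cB_R)<b$. Fix $\lambda<b$, put $z=br^2/2$, and let a dot denote $r\p_r$. For $m\in\Z$, let $f_m(r)e^{\ii m\theta}$ be the smooth solution of $-(\nabla-\ii b\Ab)^2u=\lambda u$ in $\R^2$ with $f_m>0$ for small $r>0$. It is unique up to a factor. Magnetic Dirichlet eigenvalues are at least $b$, so $f_m>0$ on $(0,\infty)$. With $X_m=\dot f_m/f_m$ we have
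\begin{equation}\label{eq:ric}
\ddot f_m=\big((m-z)^2-\lambda r^2\big)f_m,\qquad \dot X_m=(m-z)^2-\lambda r^2-X_m^2 .
\end{equation}
Moreover,
\begin{equation}\label{eq:var}
X_m(R)=\min_{f(R)=1}\int_0^R\Big(\dot f^2+\big((m-z)^2-\lambda r^2\big)f^2\Big)\frac{\dd r}r .
\end{equation}
Hence $X_{-m}>X_m$ for $m\ge1$, and $X_m\to\infty$ locally uniformly as $|m|\to\infty$. We put $S=\min_mX_m$.

The $m$-th fiber operator on $\cB_R$ has a simple lowest eigenvalue $\mu_m$ with a positive eigenfunction \cite[Sec.~3]{KL}. Green's formula for this eigenfunction and $f_m$ shows that $\mu_m-\lambda$ has the sign of $X_m(R)-\alpha R$. Consequently
\begin{equation}\label{eq:sign}
\operatorname{sign}\big(\lm(\cB_R)-\lambda\big)=\operatorname{sign}\big(S(R)-\alpha R\big).
\end{equation}
If $bR^2\le1$, then $(m-z)^2\ge z^2$ on $[0,R]$ for all $m$, so the disk has a radial ground state.

The next identity is a form of the recurrence behind the Saint-James formula and its Steklov analogue; see \cite{HL,HN}.

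\begin{lem}
For all $m\in\Z$ and $r>0$,
\begin{equation}\label{eq:ladder}
(X_{m+1}+m+1+z)(z+m-X_m)=2(2m+1)z+\lambda r^2 .
\end{equation}
\end{lem}

\begin{proof}
The operator $\p_1+\ii\p_2-\frac b2(x_1+\ii x_2)$ commutes with $(\nabla-\ii b\Ab)^2$. It maps $f_me^{\ii m\theta}$ to $ge^{\ii(m+1)\theta}$, where $g=r^{-1}(X_m-m-z)f_m$. Thus $g$ is a multiple of $f_{m+1}$, and $\dot g=X_{m+1}g$. Inserting \eqref{eq:ric} gives the claim.
\end{proof}

\section{The isoperimetric inequality in the radial regime}\label{sec:rad}

We start with a weighted isoperimetric inequality. The use of Wirtinger's inequality in its proof is modelled on Lax's proof \cite{Lax} of the classical one.

\begin{lem}\label{lem:iso}
Let $h$ be continuous and $2\pi$-periodic with $\int_0^{2\pi}h\le0$. Put $\phi(x)=\max_\theta\,(x\cdot\eb_\theta-h(\theta))$. Then $\phi\ge0$, and every bounded open set $D$ with smooth boundary satisfies
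\begin{equation}\label{eq:iso}
2|D|\le\int_{\p D}\phi\dd s .
\end{equation}
\end{lem}

\begin{proof}
The function $\phi$ is $1$-Lipschitz, and averaging in $\theta$ gives $\phi\ge0$.

\emph{Step 1: convex sets.} By approximation and scaling, let $D$ be smooth and strictly convex with perimeter $2\pi$. Parametrize $\p D\subset\mathbb C$ counterclockwise by arc length as $\zeta(s)$. Write $\zeta'(s)=\ii e^{\ii(s+\varphi(s))}$ with $\varphi$ continuous and periodic.

We claim that $\max\varphi-\min\varphi\le\pi$. It suffices to show that an arc of length $\ell<\pi$ whose tangent turns by $\pi+\eps$, $0<\eps\le\pi$, has $\ell\ge\eps$. The complementary arc turns by $\pi-\eps$, so the common chord has length at least $(2\pi-\ell)\sin(\eps/2)$. Hence $\ell\ge\pi\sin(\eps/2)\ge\eps$.

For $\gamma\in I:=[\max\varphi-\frac\pi2,\min\varphi+\frac\pi2]$, write $\zeta(s)=(X(s)+\ii Y(s))e^{\ii(s+\gamma)}$. Then
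\[
X+Y'=\cos(\varphi-\gamma)\in[0,1],\qquad
Y(s)+Y(s+\pi)=\operatorname{Im}\big[(\zeta(s)-\zeta(s+\pi))e^{-\ii(s+\gamma)}\big].
\]
If $\gamma$ is the right endpoint of $I$ and $s$ minimizes $\varphi$, then $e^{\ii(s+\gamma)}=\zeta'(s)$. Since $D$ lies to the left of its tangents, $Y(s)+Y(s+\pi)\le0$. If $\gamma$ is the left endpoint and $s$ maximizes $\varphi$, then $e^{\ii(s+\gamma)}=-\zeta'(s)$ and the sign is reversed. By continuity we can fix $\gamma\in I$ and $s_0$ with $Y(s_0)+Y(s_0+\pi)=0$.

Subtracting $Y(s_0)\cos(s-s_0)$ from $Y$ does not change $\int_0^{2\pi}(Y'^2-Y^2)$, and yields a function vanishing at $s_0$ and $s_0+\pi$. By Wirtinger's inequality this integral is non-negative. Therefore
\begin{align*}
2|D|&=\int_0^{2\pi}\operatorname{Im}(\bar\zeta\zeta')=\int_0^{2\pi}\big((X+Y')^2+Y^2-Y'^2\big)\\
&\le\int_0^{2\pi}(X+Y')=\int_0^{2\pi}\zeta(s)\cdot\eb_{s+\gamma}\dd s\le\int_{\p D}\phi\dd s+\int_0^{2\pi}h .
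\end{align*}

\emph{Step 2: general sets.} Let $D$ be a simple polygon with convex hull $K$. Each component $P$ of $\operatorname{int}K\setminus\overline D$ is bounded by a segment of $\p K$ and an arc of $\p D$. Apply the divergence theorem in $P$ to $\phi\,\mathbf n$, where $\mathbf n$ is the constant outer normal of the segment. It shows that the integral of $\phi$ over the segment exceeds that over the arc by at most $|P|$. Thus
\[
2|K|\le\int_{\p K}\phi\dd s\le\int_{\p D}\phi\dd s+|K\setminus D|,
\]
which implies \eqref{eq:iso}. Smooth Jordan domains follow by approximation. For general $D$, apply this to the outer boundary of each component and use $\phi\ge0$.
\end{proof}

The lemma yields a gauge by max-flow min-cut duality, cf.\ \cite{St}.

\begin{prop}\label{prop:gauge}
Let $\Omega$ be a domain of perimeter $2\pi R$, and let $\rho$ be the distance to $\p\Omega$. There is a Lipschitz function $\chi$ on $\overline\Omega$ such that $|\Ab-\nabla\chi|\le\frac12(R-\rho)$ almost everywhere in $\Omega$.
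\end{prop}

\begin{proof}
Take $h=h_\Omega-R$ in Lemma~\ref{lem:iso}. For $x\in\Omega$ we have $x\cdot\eb_\theta+\rho(x)\le h_\Omega(\theta)$, so $\phi\le R-\rho$ in $\Omega$. For real $\psi\in C_0^\infty(\R^2)$, the co-area formula and \eqref{eq:iso} for the sets $\{|\psi|>t\}$ give $2\int|\psi|\le\int\phi|\nabla\psi|$. Hence $\phi\nabla\psi\mapsto-\int\psi$ is a well-defined functional of norm at most $\frac12$ on a subspace of $L^1(\R^2;\R^2)$.

The Hahn--Banach theorem provides a field $V$ with $|V|\le\phi/2$ and $\operatorname{div}V=1$ in $\R^2$. The field $\Ab-(-V_2,V_1)$ is locally bounded and curl-free, so it is the gradient of a locally Lipschitz function $\chi$.
\end{proof}

We can now state the first main result.

\begin{thm}\label{thm:rad}
Let $\Omega$ be a domain of perimeter $2\pi R$, and suppose that $\cB_R$ has a radial ground state for the parameters $(\beta,b)$. Assume that $\Omega$ is simply connected or that $\lm(\cB_R)\le0$. Then
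\[
\lm(\Omega)\le\lm(\cB_R),
\]
with equality only if $\Omega$ is a disk.
\end{thm}

\begin{cor}
If $b\le R^{-2}$, then \eqref{eq:main} holds for every $\beta<0$ and every simply connected domain.
\end{cor}

\begin{proof}[Proof of Theorem~\ref{thm:rad}]
Let $\lambda=\lm(\cB_R)$ and $f=f_0$, so that $X_0(R)=\alpha R$. Assuming that $\Omega$ is not a disk, we find $u$ with $Q[u]<0$.

\emph{Case 1: $\lambda\le0$.} We use parallel coordinates as in \cite{AFK,KL}, but in the new gauge. By \eqref{eq:ric}, $y=f'/f$ is positive for $r>0$ and solves $y'=b^2r^2/4-\lambda-y^2-y/r$. At a critical point, $y''=b^2r/2+y/r^2>0$. Since $y(0)=0$, it follows that $y\le y(R)=\alpha$ on $[0,R]$.

Let $\Omega_0\supset\Omega$ be the domain enclosed by the outer boundary of $\Omega$. Its perimeter is $2\pi R_0\le2\pi R$. Take $\rho$ and $\chi$ from Proposition~\ref{prop:gauge} for $\Omega_0$, and put
\[
u=e^{\ii b\chi}f(R_0-\rho),\qquad w(r)=f'^2+\big(\tfrac14b^2r^2-\lambda\big)f^2=r^{-1}(rff')' .
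\]
Note that $w>0$ for $r>0$. For almost every $t\in(0,\max\rho)$, the curve $\{\rho=t\}$ has length at most $2\pi(R_0-t)$; see \cite{H} and \cite[Lem.~4.1]{KL}. By \eqref{eq:gauge} and the co-area formula,
\begin{align*}
Q[u]&\le\int_\Omega w(R_0-\rho)\dd x-2\pi R_0\alpha f(R_0)^2\\
&<2\pi\int_0^{R_0}w(r)r\dd r-2\pi R_0\alpha f(R_0)^2=2\pi R_0f(R_0)^2\big(y(R_0)-\alpha\big)\le0 .
\end{align*}
The middle inequality is strict because either $|\Omega_0\setminus\Omega|>0$, or $\Omega_0$ is not a disk and $\max\rho<R_0$.

\emph{Case 2: $0<\lambda<b$.} Here $\Omega$ is simply connected, and we adapt the torsion function method of \cite{CLPS}. At a critical point of $X_0$, \eqref{eq:ric} gives $\ddot X_0=2z^2+2X_0^2>0$. Since $X_0(0)=0<X_0(R)$, we get $X_0(r)<\alpha R$ for $r<R$. Define $Y$ by $Y(\pi r^2)=2\pi X_0(r)$. Then
\[
Y'(a)=\frac{b^2a^2-Y^2}{4\pi a}-\lambda,\qquad Y(0)=0,\quad Y'(0)=-\lambda .
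\]
We have $|Y(a)|<ba$ for all $a>0$. Indeed, this holds for small $a$, and at a first point of equality we would have $|Y'|=\lambda<b$, which is impossible.

Let $-\Delta T=1$ in $\Omega$ with $T=0$ on $\p\Omega$. Then $(\p_2T,-\p_1T)=\Ab-\nabla\chi$ with $\chi\in C^1(\overline\Omega)$. Since $\nabla T\ne0$ almost everywhere, $a(t)=|\{T>t\}|$ is absolutely continuous. For almost every $t\in(0,\max T)$,
\[
\int_{\{T=t\}}|\nabla T|\dd s=a(t),\qquad -a'(t)=\int_{\{T=t\}}\frac{\dd s}{|\nabla T|}\ge4\pi,
\]
by the divergence theorem and the Cauchy--Schwarz and isoperimetric inequalities. Define $g(t)$ by $g(0)=1$ and $g'=-gY(a)/a$. Then
\[
-\frac{\mathsf d}{\mathsf dt}\big(Y(a)g^2\big)=g^2\Big(|a'|\,\frac{b^2a^2-Y^2}{4\pi a}-\lambda|a'|+\frac{2Y^2}a\Big)\ge a(g'^2+b^2g^2)-\lambda|a'|g^2 .
\]
Integrating in $t$, we obtain $Q[e^{\ii b\chi}g(T)]\le Y(|\Omega|)-2\pi\alpha R$. This is negative because $|\Omega|<\pi R^2$.
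\end{proof}

\section{The isoperimetric inequality for large coupling}\label{sec:large}

\begin{thm}\label{thm:large}
There is a universal constant $c_0>0$ such that, if $b\le c_0\beta^2$, then
\[
\lm(\Omega)\le\lm(\cB_R)
\]
for every $R>0$ and every simply connected domain $\Omega$ of perimeter $2\pi R$. Equality holds only if $\Omega$ is a disk.
\end{thm}

We argue by contradiction. After scaling, suppose that there are simply connected domains $\Omega_n$ of perimeter $2\pi$, none a disk, and parameters $\alpha_n,b_n$ such that, with the index $n$ dropped,
\[
b=o(\alpha^2),\qquad \lm(\Omega)\ge\lambda:=\lm(\cB_1).
\]
Thus $Q\ge0$ on $H^1(\Omega)$. By Theorem~\ref{thm:rad} the disk has no radial ground state. Hence $b>1$, $\alpha\to\infty$, and the disk has a ground state $f(r)e^{\ii m\theta}$ with $m\ge1$ and $f(1)=1$.

In this section we pass to subsequences freely. The symbols $o$ and $O$ refer to $n\to\infty$ and are uniform in the spatial variables. The constants $c,C>0$ do not depend on $n$. Quantities of size $O(e^{-c\alpha})$ are called \emph{negligible}.

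\subsection*{The ground state of the disk}
Put $a=m-b/2$ and $A(t)=m-bt^2/2$.

\begin{lem}\label{lem:disk}
We have $\lambda=-k^2$ with $k/\alpha\to1$. Moreover $a=o(\alpha)$, $\int_0^1Af^2t^{-1}\dd t=O(\alpha^{-1})$, and $f(1-y/\alpha)\to e^{-y}$ in $C^1_{\rm loc}[0,\infty)$. For $0<t\le1$,
\begin{equation}\label{eq:tail}
f(t)\le2e^{-k(1-t)/2},\qquad \int_0^t\Big(sf'^2+\frac{f^2}s\Big)\dd s\le C\alpha e^{-k(1-t)/2}.
\end{equation}
\end{lem}

\begin{proof}
Test with $r^\alpha e^{\ii m'\theta}$, where $|m'-b/2|\le\frac12$. The Rayleigh quotient is $(2\alpha+2)\big(-\frac\alpha2+O(\alpha^{-1}+b^2\alpha^{-3})\big)$, so $k\ge(1-o(1))\alpha$.

By \eqref{eq:ric}, both $f$ and $tf'$ increase, and $0<tf'\le\alpha$. For $t\ge1/k$, the function $kt-1$ is a subsolution of the Riccati equation in \eqref{eq:ric}. Hence $tf'/f\ge kt-1$. This gives $k\le\alpha+1$ and $f(t)\le t^{-1}e^{-k(1-t)}$. By monotonicity of $f$, the first bound in \eqref{eq:tail} follows. The second follows from
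\[
\int_0^t\Big(sf'^2+(A^2+k^2s^2)\frac{f^2}s\Big)\dd s=tf'(t)f(t)\le\alpha f(t),
\]
because $A\ge\frac12$ when $bs^2\le1$, and $k^2s^2\ge1$ otherwise.

These bounds show that $N=\int_0^1f^2t^{-1}\dd t$ lies between $c/\alpha$ and $C/\alpha$. Put $J=\int_0^1Af^2t^{-1}\dd t$. Testing with $fe^{\ii(m\pm1)\theta}$ gives $2|J|\le N$. On the other hand $J=aN+O(b\alpha^{-2})$, so $a=O(1+b/\alpha)=o(\alpha)$. Finally, $F(y)=f(1-y/\alpha)$ has $F(0)=1$ and $F'(0)=-1$, and the coefficients of its equation converge locally uniformly to those of $F''=F$.
\end{proof}

In particular, for each fixed integer $l\ge0$,
\begin{equation}\label{eq:mom}
\int_{9/10}^1(1-t)^lf^2\dd t=\frac{l!+o(1)}{(2\alpha)^{l+1}},\qquad
\int_{9/10}^1(1-t)^l(f'-\alpha f)^2\dd t=o(\alpha^{1-l}).
\end{equation}

\subsection*{Envelopes}
An \emph{envelope} is a compact convex set $\cC\supset\Omega$ with the following properties. Its boundary meets $\p\Omega$, its support function $H$ is $C^2$, and its radius of curvature $\tau=H+H''$ satisfies $\frac14\le\tau\le C$ and is $C$-Lipschitz. By Blaschke's rolling theorem \cite[Sec.~3.2]{Sch}, a disk of radius $\frac14$ rolls freely in $\cC$. Hence
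\[
x(\theta,\delta)=(H(\theta)-\delta)\eb_\theta+H'(\theta)\eb_\theta^\perp,\qquad 0\le\delta\le\tfrac15,
\]
are coordinates on a collar, and $\delta$ is the distance to $\p\cC$. With $r=\tau(\theta)-\delta$, a direct computation gives
\begin{equation}\label{eq:coord}
|\mathsf dx|^2=\mathsf d\delta^2+r^2\mathsf d\theta^2,\qquad
2\Ab\cdot\mathsf dx=(r^2-H''\tau)\dd\theta+\mathsf d(H'\delta).
\end{equation}
If $\cC$ is a disk, we put the origin at its center and use these coordinates on all of $\cC$. The segments $\theta=\mathrm{const}$ are called \emph{columns}.

\begin{lem}\label{lem:env}
There is an envelope such that $r\le1$ at all points of $\overline\Omega$ in the collar. It is either a unit disk or satisfies $\tau=p+H-h_\Omega$ with a constant $p$.
\end{lem}

\begin{proof}
Let $p\le1$ be the mean value of $h_\Omega$. If $p<\frac14$, then $\operatorname{diam}\Omega\le\pi p<1$, and we slide a unit disk containing $\Omega$ until it touches $\p\Omega$.

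Otherwise take the origin in $\Omega$, so that $|h_\Omega|,|h_\Omega'|\le\pi$. Let $H$ be the periodic solution of
\[
H''=p-h_\Omega,\qquad \min(H-h_\Omega)=0 .
\]
Then $H+H''=p+H-h_\Omega\ge\frac14$, so $H$ is the support function of an envelope. For $x\in\overline\Omega$ in the collar, $r=p+x\cdot\eb_\theta-h_\Omega(\theta)\le1$.
\end{proof}

\subsection*{The test function}
Fix any envelope. Let $\kappa=\frac1{100}$, measure angular distances on $\R/2\pi\Z$, and define
\[
g(\theta)=\min\big\{\delta'+\kappa|\theta-\theta'|\colon x(\theta',\delta')\in\p\Omega,\ \delta'\le\tfrac15\big\},\qquad \varrho=\tau-g,\qquad W=e^{-\alpha g}.
\]
Then $|g'|\le\kappa$, $0=\min g\le g<\frac1{20}$ and $\varrho\ge\frac15$. We have $\delta\ge g(\theta)$ on $\overline\Omega$. A point of $\p\Omega$ with $\delta=g(\theta)$ is a \emph{contact point}. Let $U$ be the open set of angles whose column has no contact point.

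With $t_0=\frac9{10}$, introduce a variable $t$ on each column by
\[
r=t+(\varrho-1)\min\{1,t/t_0\}.
\]
Thus $1-t=\delta-g$ for $t\ge t_0$. Put
\begin{equation}\label{eq:Theta}
\Theta=(a+b)\int_0^{2\pi}(\varrho-1)+\frac b2\int_0^{2\pi}(\varrho-1)^2-\frac b2\int_0^{2\pi}H''\tau .
\end{equation}
Choose $\omega\equiv-\Theta\pmod{2\pi}$ with $|\omega|\le\min\{\pi,|\Theta|\}$, and set
\[
j=\frac{\omega W^{-2}}{\int_0^{2\pi}W^{-2}},\qquad
\Psi=\frac b2H'\delta+\int_0^\theta\Big(\frac b2\varrho^2+a\varrho-\frac b2H''\tau+j\Big).
\]
In one turn $\Psi$ increases by $2\pi m+\Theta+\omega\in2\pi\Z$. Our test function is
\[
u=W(\theta)\tilde f(t)e^{\ii\Psi}.
\]
Here $\tilde f=f$ if $\cC$ is a disk. Otherwise $\tilde f=(f-f(t_0))_+$, and $u$ is extended by zero beyond the collar. In both cases $u$ is Lipschitz, since $f(t)=O(t)$ at zero. By \eqref{eq:coord},
\begin{equation}\label{eq:dens}
|(\nabla-\ii b\Ab)u|^2=\big|\nabla|u|\big|^2+\frac{(P+j)^2}{r^2}|u|^2,\qquad P=\frac b2(\varrho^2-r^2)+a\varrho .
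\end{equation}

On each column meeting $\p\Omega$, call the point of $\p\Omega$ with least $\delta$ \emph{visible}, and let $V$ be the set of visible points. Define a non-negative measure on $\p\Omega$ and the \emph{excess} by
\[
\mathsf d\mu=\mathsf ds-\mathbf 1_V\,r|\mathsf d\theta|,\qquad E=\int_{\p\Omega}|u|^2\dd\mu .
\]

\begin{lem}\label{lem:exc}
{\rm(i)} We have
\[
\int_{U^c}W^2\big(\sqrt{\varrho^2+g'^2}-\varrho\big)\le(1+o(1))E,\qquad \int_UW^2+\int_0^{2\pi}W^2g'^2\le CE .
\]
{\rm(ii)} Suppose that $W\ge c$ and $E=o(\alpha^{-1})$. Then $\p\Omega$ lies in the collar, $\delta-g=O(E)$ on $\p\Omega$, and for continuous $F$
\begin{equation}\label{eq:length}
\int_{\p\Omega}F\dd s=\int_0^{2\pi}F\big(x(\theta,g(\theta))\big)\varrho\dd\theta+O\big(E\max_{\cC}|F|\big).
\end{equation}
\end{lem}

\begin{proof}
(i) For almost every $\theta\in U^c$, the function $g$ is differentiable and, by Sard's theorem, $\p\Omega$ is transversal to the column. Near the contact point, $\p\Omega$ is then a graph touching that of $g$, so its slope is $g'$. This gives the first inequality. It remains to bound $\int_UW^2$.

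The minimum defining $g$ is always attained at a contact point. Hence on a component $(\theta_1,\theta_2)$ of $U$,
\[
g(\theta)=\min\{g(\theta_1)+\kappa(\theta-\theta_1),\,g(\theta_2)+\kappa(\theta_2-\theta)\}.
\]
Up to countably many points, $U$ is therefore a disjoint union of intervals $I$, each with an endpoint $\theta_I\notin U$, on which $g=g(\theta_I)+\kappa|\theta-\theta_I|$. With $\ell_I=\min\{|I|,1/\alpha\}$ we have $\int_IW^2\le\ell_IW(\theta_I)^2$.

Let $\gamma_I$ be the arc of $\p\Omega$ of length $2\ell'$, where $\ell'=\ell_I/10$, centered at the contact point over $\theta_I$. On it, $r=(1+o(1))\varrho_I$ with $\varrho_I=\varrho(\theta_I)$. So $|\theta-\theta_I|\le(1+o(1))\ell'/\varrho_I\le\ell_I$ and $|u|\ge cW(\theta_I)$ there. At points of $\gamma_I$ over $I$ we also have $\delta-g(\theta_I)\ge\kappa|\theta-\theta_I|$, and hence $|\theta-\theta_I|\le(1+o(1))\ell'(\varrho_I^2+\kappa^2)^{-1/2}$. Since $\theta$ is injective on $V$,
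\[
\mu(\gamma_I)\ge2\ell'-(1+o(1))\ell'\Big(1+\frac{\varrho_I}{\sqrt{\varrho_I^2+\kappa^2}}\Big)\ge c\ell_I .
\]
Thus $\ell_IW(\theta_I)^2\le C\int_{\gamma_I}|u|^2\dd\mu$.

By Vitali's lemma, the intervals $J_I=[\theta_I-\ell_I,\theta_I+\ell_I]$ have a disjoint subfamily such that each $J_I$ lies in the fivefold dilate of a selected one. The sets $I\cap J_I$ are disjoint and have length $\ell_I$, and $W$ varies by a bounded factor on each dilate. So $\sum_I\ell_IW(\theta_I)^2$ is at most $C$ times the same sum over the selected intervals. The selected arcs are disjoint, so that sum is at most $CE$.

(ii) In the layer $0\le\delta-g\le1/\alpha$ we have $|u|\ge c$, so the part of $\p\Omega$ in this layer has $\mu$-measure $O(E)$. Visible points other than contact points lie over $U$, and $|U|=O(E)$. Hence the non-contact points of $\p\Omega$ in the layer have total length $O(E)=o(1/\alpha)$. The function $\delta-g$ is $C$-Lipschitz in the layer and vanishes at contact points. As $\p\Omega$ is connected, it cannot leave the layer, and $\delta-g=O(E)$ on it. Formula \eqref{eq:length} follows.
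\end{proof}

\begin{prop}\label{prop:key}
There are functions $G=G_n$ with $G(1)=0$ and $G(\varrho)\to\frac12(\varrho-1)$ in $C^2[\frac15,C]$ such that
\begin{equation}\label{eq:key}
(1-o(1))\,\alpha E\le\int_{U^c}W^2G(\varrho)\dd\theta+\frac{C|\omega|}{\alpha\int_0^{2\pi}W^{-2}}+\mathcal R .
\end{equation}
The remainder $\mathcal R$ is negligible, and $\mathcal R=0$ if $\cC$ is a disk.
\end{prop}

\begin{proof}
We compute with $f$ in place of $\tilde f$. By \eqref{eq:tail} the resulting error $\mathcal R$ is negligible. For a column with a given value of $\varrho$, and $0\le t_1\le1$, put
\[
G(\varrho,t_1)=\int_{\{t<t_1\}}\Big((\p_rf)^2+\Big(\frac{P^2}{r^2}+k^2\Big)f^2\Big)r\dd r-\alpha\,rf^2\big|_{t=t_1},\qquad G(\varrho)=G(\varrho,1).
\]
The eigenvalue equation gives $G(1)=0$. The integral over $t<t_0$ is a polynomial in $\varrho$ with negligible coefficients. For $t\ge t_0$ put $\xi=1-t$. Then $r=\varrho-\xi$ and $P=rB+Z$, where
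\[
B=a+b\xi=o(\alpha)(1+\alpha\xi),\qquad Z=a\xi+\tfrac12b\xi^2=o(1)(1+\alpha\xi)^2
\]
do not depend on $\varrho$. Up to that polynomial, $G(\varrho)$ equals
\[
\int_0^{1/10}\Big((\varrho-\xi)\big(f'^2+(k^2+B^2)f^2\big)+2BZf^2+\frac{Z^2f^2}{\varrho-\xi}\Big)\dd\xi-\alpha\varrho .
\]
By \eqref{eq:mom}, the term with $Z^2$ tends to zero in $C^2$. The rest is affine in $\varrho$, with constant term tending to $-\frac12$. As $G(1)=0$, the convergence of $G$ follows.

Next, write $\alpha rf^2|_{t=t_1}$ as the integral of its $r$-derivative and complete the square. Then \eqref{eq:mom} gives $G(\varrho,t_1)=o(\alpha)$ uniformly in $t_1$. Integrals over $\{t<1\}$ satisfy
\begin{gather*}
\int f^2\frac{\dd r}r=O(\alpha^{-1}),\qquad \int P^2f^2\frac{\dd r}r=o(\alpha),\qquad \int Pf^2\frac{\dd r}r=O(\alpha^{-1}),\\
\int|\p_\theta(Wf)|^2\frac{\dd r}r=o(\alpha)W^2g'^2 .
\end{gather*}
The first two bounds follow from \eqref{eq:tail} and \eqref{eq:mom}. The third integral equals $\int Bf^2\dd\xi+o(\alpha^{-1})$ for every $\varrho$, and for $\varrho=1$ it is $O(\alpha^{-1})$ by Lemma~\ref{lem:disk}. In the fourth, the derivative is taken at fixed $\delta$ and equals $Wg'(f'-\alpha f)$ for $t>t_0$. The region $t<t_0$ is needed there only if $\cC$ is a disk, and then the derivative is $Wg'\,O(tf'+\alpha f)$.

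Let $t_1(\theta)$ be the position of the visible point. A column without one misses $\Omega$, and on the other columns $\Omega$ lies in $\{t<t_1\}$. The bulk integrand of $Q$ is non-negative, so we may integrate it over all of $\{t<t_1\}$. Also
\[
\int_{\p\Omega}|u|^2\dd s=E+\int r|u|^2\big|_{t=t_1}\dd\theta .
\]
We expand $(P+j)^2$ in \eqref{eq:dens}. On $U^c$ we have $t_1=1$, and on $U$ we use $2Pj\le P^2+j^2$. This gives
\begin{align*}
0\le Q[u]\le{}&\int_{U^c}W^2G(\varrho)+o(\alpha)\Big(\int_UW^2+\int_0^{2\pi}W^2g'^2\Big)\\
&+\frac C\alpha\int_0^{2\pi}W^2(|j|+j^2)-\alpha E+\mathcal R .
\end{align*}
Lemma~\ref{lem:exc}\,(i) and the definition of $j$ now yield \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
We apply Proposition~\ref{prop:key} to two envelopes in turn.

\emph{Step 1: $\Omega$ is close to a disk.} Take the envelope of Lemma~\ref{lem:env}. On $U^c$ we have $\varrho\le1$, so $G(\varrho)\le0$. Hence
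\begin{equation}\label{eq:step1}
\int_0^{2\pi}W'^2\le C\alpha^2E\le\frac{C|\omega|}{\int_0^{2\pi}W^{-2}}+o(1)\le C .
\end{equation}
So $W$ converges uniformly, and weakly in $H^1$, to some $W_\infty$ with $\max W_\infty=1$. If $W_\infty(\theta_1)=0$, then $W_\infty^2\le C|\theta-\theta_1|$, and $\int W^{-2}\to\infty$ by Fatou's lemma. But then \eqref{eq:step1} makes $W_\infty$ constant, a contradiction. Thus $W\ge c$, $g=O(\alpha^{-1})$ and $|U|=O(E)=O(\alpha^{-2})$.

On $U^c$ we have $0\le H-h_\Omega\le g$. By Lemma~\ref{lem:env} and Lipschitz continuity, the oscillation of $\tau$ is therefore $O(\max g+E)$. Formula \eqref{eq:length} with $F=1$ then gives
\begin{equation}\label{eq:tau}
\int_0^{2\pi}(\varrho-1)=O(E),\qquad \tau=1+O(\max g+E).
\end{equation}
Fourier expansion of $H$ shows that $0\le\int H''\tau\le2\int(\tau-1)^2$. By \eqref{eq:Theta}, $\Theta=O((|a|+b)\alpha^{-2})=o(1)$. Returning to \eqref{eq:step1}, we get $E=o(\alpha^{-2})$ and $W_\infty=1$. So $g=o(\alpha^{-1})$, and $\tau=1+o(\alpha^{-1})$ by \eqref{eq:tau}.

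Since $\p_\theta x(\theta,0)=\tau\eb_\theta^\perp$, there is a point $x_0$ with $x(\theta,g(\theta))=x_0+\eb_\theta+o(\alpha^{-1})$. By Lemma~\ref{lem:exc}, the Hausdorff distance between $\p\Omega$ and the unit circle about $x_0$ is $o(\alpha^{-1})$, and the centroid of $\p\Omega$ is $x_0+o(\alpha^{-1})$.

\emph{Step 2: $\Omega$ is a disk.} We finish with an argument of Fuglede type \cite{Fu}. Put the origin at the centroid of $\p\Omega$. As the new envelope take the smallest closed disk about the origin containing $\Omega$; all symbols now refer to it. By Step~1, both $g$ and $v:=\varrho-1$ are $o(\alpha^{-1})$. Hence $W\to1$, and $E=O(\alpha^{-2})$ by \eqref{eq:key}.

Formula \eqref{eq:length} with $F=1$ and $F=x$ gives $\int v=O(E)$ and $\int(1+v)^2\eb_\theta=O(E)$. Let $\|\cdot\|$ be the norm of $L^2(0,2\pi)$. Lemma~\ref{lem:exc}\,(i) gives $\|v'\|^2=O(E)$, so $\|v\|^2=O(E)$. Thus the Fourier coefficients of $v$ of orders $0$ and $\pm1$ are $O(E)$. All Fourier coefficients of $v'\mathbf 1_U$ are uniformly $O(E)$, and $\|v'\mathbf 1_{U^c}\|^2\le3E$ by Lemma~\ref{lem:exc}\,(i). Summing over the modes of order at least two, we obtain
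\[
\|v\|\le\tfrac12\|v'\mathbf 1_{U^c}\|+O(E),\qquad\text{so}\qquad \|v\|^2\le\big(\tfrac34+o(1)\big)E .
\]
Now $W^2$ is $e^{2\alpha v}$ times a constant tending to $1$. Also $ve^{2\alpha v}=v+(2+o(1))\alpha v^2$ and $G(\varrho)=G'(1)v+O(v^2)$. Therefore
\[
\int_{U^c}W^2G(\varrho)\le(1+o(1))\alpha\|v\|^2+O(E)\le\big(\tfrac34+o(1)\big)\alpha E .
\]
Since $H''=0$, \eqref{eq:Theta} gives $|\omega|\le o(\alpha^2)E$. As $\mathcal R=0$, inequality \eqref{eq:key} becomes $(\frac14-o(1))\alpha E\le0$. So $E=0$ for large $n$. Then $U=\emptyset$ and $v=0$, so the Jordan curve $\p\Omega$ contains the unit circle. Thus $\Omega$ is a disk, contrary to our assumption.
\end{proof}

\section{Failure of the isoperimetric inequality}\label{sec:fail}

Let $\cF$ be the set of pairs $(\beta,b)$ for which \eqref{eq:main}, with $R=1$, fails for some smooth simply connected domain. As in \cite{KL}, let $\cA$ be the set of pairs for which $\cB_1$ has a radial ground state with negative eigenvalue. Theorem~\ref{thm:rad} shows that $\cA\cap\cF=\emptyset$.

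Our counterexamples have rapidly oscillating boundaries. Such boundaries produce a weight in the boundary condition, a device used for the Steklov problem in \cite{BN}. The following lemma is proved in Appendix~\ref{app}.

\begin{lem}\label{lem:osc}
Let $D$ be a smooth simply connected domain, and let $w>1$ be a smooth function on $\p D$. If $\lambda_1^{\beta w,b}(D)>\lambda$, then there is a smooth simply connected domain $\Omega$ with $|\p\Omega|=\int_{\p D}w\dd s$ and $\lm(\Omega)>\lambda$.
\end{lem}

\begin{thm}\label{thm:fail}
\leavevmode
\begin{itemize}
\item[(i)] If $\lm(\cB_1)$ is positive and not simple, then $(\beta,b)\in\overline\cF$.
\item[(ii)] There are $C>0$ and $(\beta_n,b_n)\in\cF$ with $b_n\to\infty$ and $b_n\le C\beta_n^2$.
\item[(iii)] There are $(\beta_n,b_n)\in\cF$ with $\lambda_1^{\beta_n,b_n}(\cB_1)<0$ which converge to a point of $\overline\cA$.
\end{itemize}
\end{thm}

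By (i), the inequality fails arbitrarily near every point where a ground state of positive energy ceases to be radial. By (ii), $\beta^2$ is the right order in Theorem~\ref{thm:large}. By (iii), negativity of the eigenvalue cannot replace radiality in Theorem~\ref{thm:rad}.

\begin{proof}
(i) Let $0<\lambda<b$ and $\sigma:=S(r)>0$. Put $\Gamma=\big((\sigma+\frac12)^2+\lambda r^2\big)^{1/2}$. Suppose that $X_m(r)=\sigma$, so that $m\ge0$. Then \eqref{eq:ladder} and $X_{m+1}\ge\sigma$ give $|z-m-\frac12|\le\Gamma$. If $m\ge1$, then $X_{m-1}\ge\sigma$ gives likewise $|z-m+\frac12|\ge\Gamma$, and the two inequalities force $z\ge m$. Hence
\begin{equation}\label{eq:Gamma}
z-m-\tfrac12\le\Gamma,\qquad\text{and}\qquad \Gamma\le z-m+\tfrac12\quad\text{if } m\ge1 .
\end{equation}
If two indices attain $S(r)$, they must therefore be $m-1$ and $m$ with $z-m=\Gamma-\frac12$. By \eqref{eq:ric},
\[
\dot X_m(r)=\sigma+\tfrac12-\Gamma<0 .
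\]
So $0<S(R)<S(r)$ for $R$ slightly larger than $r$. Choose $\alpha$ with $S(R)<\alpha R<S(r)$, and put $w=R/r$. By \eqref{eq:sign},
\[
\lm(\cB_R)<\lambda<\lambda_1^{\beta w,b}(\cB_r).
\]
Lemma~\ref{lem:osc} gives $(\beta R,bR^2)\in\cF$. Letting $R\downarrow r$, we get $(-S(r),br^2)\in\overline\cF$. For $r=1$ and $\lambda$ equal to the multiple eigenvalue, this is (i).

\smallskip
(ii) Take $b=2$ and $\lambda=\frac12$. As $r\to\infty$, the lowest magnetic Neumann eigenvalue of $\cB_r$ tends to $2\Theta_0$, where $\Theta_0>\frac12$ is the de Gennes constant \cite{FHb}. For large $r$, the diamagnetic and trace inequalities on $\cB_r$ therefore give
\[
\|(\nabla-2\ii\Ab)u\|^2-\tfrac12\|u\|^2\ge\tfrac14\big(\|\nabla|u|\|^2+\|u\|^2\big)\ge c\|u\|^2_{L^2(\p\cB_r)} .
\]
Thus $S(r)\ge cr$. Inserting $f(s)=(1-r+s)_+$ in \eqref{eq:var}, with $|m-r^2|\le\frac12$, gives $S(r)\le Cr$. By \eqref{eq:Gamma}, the minimizing indices tend to infinity with $r$. Hence there are arbitrarily large $r$ at which two indices attain $S(r)$. For these, $(-S(r),2r^2)\in\overline\cF$ by the proof of (i), and (ii) follows.

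\smallskip
(iii) \emph{Step 1: a crossing at zero energy.} We use the crossing of the branches $m=0$ and $m=1$ at $\lambda=0$, studied in \cite{HN}. Write $b=2\Phi$. In terms of modified Bessel functions, $f_0$ is a multiple of $I_0(z/2)$, so $X_0(1)=\Phi I_1(\Phi/2)/I_0(\Phi/2)$. The power series give $X_0(1)=0.576\ldots$ for $\Phi=1.575$ and $X_0(1)=0.593\ldots$ for $\Phi=1.6$. We can thus fix $\Phi$ with
\[
X_0(1)=\Phi-1=:\sigma\in(0.575,0.6).
\]
At $r=1$, formula \eqref{eq:ladder} yields $X_1=\sigma$, $X_2=2\sigma$, and
\[
d_+:=X_3-\sigma=\frac{2(\sigma^2+4\sigma-1)}{3-\sigma},\qquad d_-:=X_{-1}-\sigma=\frac{2\sigma+2}{2\sigma+1}.
\]
By \eqref{eq:var}, $X_m(1)\ge X_2(1)$ for $m\ge2$. So $X_m(1)>\sigma$ for all $m\notin\{0,1\}$. By \eqref{eq:ric},
\begin{equation}\label{eq:taylor}
X_0(e^\eta)=\sigma+(2\sigma+1)\eta+O(\eta^2),\qquad X_1(e^\eta)=\sigma(1+2\Phi\eta^2)+O(\eta^3).
\end{equation}
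For $R$ slightly below $1$ we may choose $X_0(R)<\alpha R<\min_{m\ne0}X_m(R)$. This shows that $(-\sigma,2\Phi)\in\overline\cA$.

\emph{Step 2: a positive form.} For small $\eps>0$ and a constant $K$, put
\[
\eta(\theta)=16\eps\cos2\theta+K\eps^2,\qquad \nu(\theta)=\sigma(1+14\eps\cos2\theta+14\eps^2),\qquad D_\eps=\{r<e^{\eta(\theta)}\}.
\]
We claim that, for large fixed $K$ and small $\eps$, the form
\[
Q_\eps[u]=\int_{D_\eps}|(\nabla-\ii b\Ab)u|^2\dd x-\int_{\p D_\eps}\nu|u|^2\dd\theta
\]
has a positive lowest eigenvalue. It splits into two sectors, even and odd under $x\mapsto-x$. At $\eps=0$, the lowest eigenvalue in each sector is zero and simple. By continuity of eigenvalues, for small $\eps$ we have $Q_\eps\ge c\|\cdot\|_{H^1}^2$ on the orthogonal complement of the ground state in each sector.

It suffices to find in each sector a function $v$ with
\begin{equation}\label{eq:quasi}
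|Q_\eps[v,\psi]|\le C\eps^2\|\psi\|_{H^1}\quad\text{for all }\psi,\qquad Q_\eps[v]\ge c\eps^2 .
\end{equation}
Indeed, let $v^\perp$ be the component of $v$ orthogonal to the ground state. Then $Q_\eps[v^\perp]=Q_\eps[v,v^\perp]$, so $\|v^\perp\|_{H^1}=O(\eps^2)$ and $Q_\eps[v-v^\perp]=Q_\eps[v]+O(\eps^4)>0$.

Let $u_m=f_me^{\ii m\theta}$ with $f_m(1)=1$. Green's formula gives
\[
Q_\eps[u_m,\psi]=\int_{\p D_\eps}\big(X_m-\ii\eta'(m-z)-\nu\big)u_m\overline\psi\dd\theta .
\]
For $m=1$, the factor in front of $\overline\psi$ is $-\eps\sigma(23e^{3\ii\theta}-9e^{-\ii\theta})+O(\eps^2)$. Hence
\[
v=u_1+\eps\sigma\Big(\frac{23}{d_+}u_3-\frac9{d_-}u_{-1}\Big)
\]
satisfies the first condition in \eqref{eq:quasi}. From \eqref{eq:taylor} and $f_1(e^\eta)^2=1+2\sigma\eta+O(\eta^2)$ we get $Q_\eps[u_1]=2\pi\sigma\eps^2(256\Phi-14-224\sigma)+O(\eps^3)$. Therefore
\[
Q_\eps[v]=2\pi\sigma\eps^2\Big(242+32\sigma-529\frac\sigma{d_+}-81\frac\sigma{d_-}\Big)+O(\eps^3).
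\]
On $[0.575,0.6]$, the function $\sigma/d_+$ decreases and is below $0.428$, while $\sigma/d_-$ increases and is at most $0.4125$. The bracket thus exceeds $260.4-226.42-33.42>0$.

In the even sector, the terms of order $\eps$ for $u_0$ are multiples of $e^{\pm2\ii\theta}$ independent of $K$. We cancel them in the same way with $u_{\pm2}$. By \eqref{eq:taylor}, the resulting $v$ has $Q_\eps[v]=2\pi\eps^2\big((2\sigma+1)K+C_0\big)+O(\eps^3)$, where $C_0$ does not depend on $K$. Taking $K$ large proves the claim.

\emph{Step 3: comparison with the disk.} Let $R=e^{2.05\eps}$ and $\alpha R=\sigma(1+14\eps^2)$. Define $w$ on $\p D_\eps$ by $\alpha w\dd s=\nu\dd\theta$. Then $\int w\dd s=2\pi R$, and
\[
w=1+\eps(2.05-2\cos2\theta)+O(\eps^2)>1 .
\]
By Step~2 and Lemma~\ref{lem:osc}, some smooth simply connected $\Omega$ of perimeter $2\pi R$ has $\lm(\Omega)>0$. On the other hand $2\Phi\cdot2.05^2<13.5$, so $X_1(R)<\alpha R$ by \eqref{eq:taylor}. Thus $\lm(\cB_R)<0$ by \eqref{eq:sign}. Finally, $(\beta R,bR^2)\to(-\sigma,2\Phi)$ as $\eps\to0$.
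\end{proof}

\appendix
\section{Oscillating boundaries}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:osc}]
Near $\p D$, use the arc length $s$ and the outer normal distance as coordinates. Define a smooth function $q>0$ by
\[
\frac1{2\pi}\int_0^{2\pi}\sqrt{1+q(s)^2\cos^2y}\dd y=w(s).
\]
With $k_n=2\pi n/|\p D|$, let $\Omega_n\supset D$ be bounded by the normal graph of $h_n(s)=t_nk_n^{-1}q(s)(2+\sin k_ns)$. For constant $t_n=t>0$, the perimeters converge to a strictly increasing function of $t$, which equals $\int w$ at $t=1$. So we can choose $t_n\to1$ with $|\p\Omega_n|=\int w$ for large $n$. The length element of $\p\Omega_n$ is then $w_n\dd s$, where $w_n\to w$ weakly-$*$ in $L^\infty$.

Integration along the normals gives, for $u\in H^1(\Omega_n)$,
\[
\int_{\p D}|u(s,h_n(s))-u(s,0)|^2\dd s+\int_{\Omega_n\setminus D}|u|^2\dd x\le\frac Cn\|u\|^2_{H^1(\Omega_n)} .
\]
Suppose that $\lm(\Omega_n)\le\lambda$ for all large $n$, and let $u_n$ be normalized ground states. By this estimate and the trace inequality on $D$, the norms $\|u_n\|_{H^1(\Omega_n)}$ are bounded. A subsequence converges to some $u$ weakly in $H^1(D)$ and strongly in $L^2(D)$ and $L^2(\p D)$. The same estimate gives $\|u\|_{L^2(D)}=1$ and $\int_{\p\Omega_n}|u_n|^2\to\int_{\p D}w|u|^2$. By lower semicontinuity $\mathfrak q_D^{\beta w,b}[u]\le\lambda$, which contradicts the hypothesis.
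\end{proof}

\end{document}
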